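\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}

\title[Log Fano manifolds of large index]{Log Fano manifolds of large index and lifting of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

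\begin{document}

\begin{abstract}
Let $X$ be a projective manifold of Picard number at least two, and let $D\neq 0$ be a reduced simple normal crossing divisor such that $-(K_X+D)$ is $r$ times an ample divisor, where $r\geq 2$. Kento Fujita listed all such pairs with $\dim X\leq 2r$. We give a shorter proof of his theorem. We recover $X$ from a component of $D$ by lifting sections, instead of applying structure theorems for extremal contractions.
\end{abstract}

\maketitle

\section{Introduction}

There are few Fano manifolds of large index and of Picard number at least two. Wi\'sniewski \cite{Wis90,Wis91a} showed that for each index $r\geq 2$ exactly four of them have dimension less than $2r$. The same problem can be posed for \emph{log Fano manifolds} $(X,D)$, which arise as the components of simple normal crossing Fano varieties. Maeda \cite{Maeda} classified these pairs up to dimension three. In arbitrary dimension, K.~Fujita \cite{Fuj} found all pairs of log Fano index $r\geq 2$ with $D\neq 0$, $\rho(X)\geq 2$ and $\dim X\leq 2r$. The case $\dim X=2r$ is his Main Theorem \cite[Theorem 4.5]{Fuj}. His sequel \cite{FujM} carries the case $\dim X<2r$ over to higher Picard numbers, assuming the Mukai conjecture. For recent progress on that conjecture, which we do not use, see \cite{OAI,Li}.

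This article simplifies the proof of Fujita's Main Theorem. We keep his starting point. One contracts an extremal ray which is positive on $D$ and on a component $S$ of $D$. Induction and Wi\'sniewski's list then determine $S$ and the restriction to $S$ of the contraction $\pi\colon X\to Y$. The work lies in passing from $S$ back to $X$.

In \cite{Fuj}, this passage rests on three structure theorems, which recognize $\pi$ as a projective bundle \cite{Ft87}, a quadric bundle \cite{ABW} or a smooth blowing up \cite{AW}. The cases are then examined one at a time, using linear systems on scrolls, the Lefschetz theorem, a characterization of projective space, and additional arguments for $r=2$. We replace these steps by the fact that sections lift from $S$ to $X$.
\begin{itemize}
\item
Suppose that $\pi$ is of fiber type. Then $S$ is finite of degree one or two over a projective bundle $\pr_Y(\sF)$. Apart from one product, the lifted sections and the equation of $S$ make $X$ finite of the same degree over $\pr_Y(\sE)$, where $\sE$ is an extension of $\sF$ by an invertible sheaf. Thus the scrolls and the double covers in the list come from one construction. Finiteness also makes $\sE(1)$ ample, which gives the splitting of $\sE$ and the ranges of the parameters for all $r\geq 2$ together.
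\item
Suppose that no ray positive on $D$ is of fiber type. A dimension count determines the normal bundle of $S$. The homogeneous coordinates of the scroll $S$ then lift, and together with the equation of $S$ they are homogeneous coordinates on $X$. We need to know nothing about the singularities of $Y$.
\end{itemize}
Besides the cone and vanishing theorems, the proof of the Main Theorem quotes only the Ionescu--Wi\'sniewski inequality and Wi\'sniewski's list of four Fano manifolds. Both are also used in \cite{Fuj}, and no result of \cite{Fuj} is assumed.

Lifting generators from a divisor is a classical technique when the divisor is ample; see Mori \cite{Mori}, T.~Fujita \cite{Ft90} and the survey \cite{BI}. For its use with total coordinate rings, see \cite{AL}. Fujita applies the relevant vanishing to the structure sheaf in \cite[Lemma 2.31]{Fuj}. Our observation is that applying it to a few other invertible sheaves determines $X$.

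Section \ref{prelim} contains the quoted theorems and four short lemmas. Section \ref{examples} describes the pairs and matches them with Fujita's list. The following two results are stated in Section \ref{theorems}, where the second is deduced from the first and a theorem of Occhetta. The first is proved in Section \ref{proofsec}.

\begin{thm}[= Main Theorem \ref{main}]
Let $r\geq 2$. The log Fano manifolds $(X,D)$ with $D\neq 0$, $\rho(X)\geq 2$, $\dim X\leq 2r$ and log Fano index divisible by $r$ are exactly the pairs in Examples \ref{exodd}--\ref{exthree}.
\end{thm}

\begin{thm}[= Theorem \ref{pseudo}]
A log Fano manifold $(X,D)$ with $D\neq 0$, $\rho(X)\geq 2$ and log Fano pseudoindex $\iota>\frac12\dim X$ is a pair in Example \ref{exodd} with $r=\iota$.
\end{thm}

\medskip

\noindent\textbf{Notation and terminology.}
The ground field $\Bbbk$ is algebraically closed of characteristic zero, and varieties are irreducible. A \emph{contraction} is a morphism $f\colon V\to W$ of normal projective varieties with $f_*\sO_V=\sO_W$. It is \emph{nontrivial} if it is neither constant nor an isomorphism. A fiber is \emph{nontrivial} if it has positive dimension, and $\Exc(f)$ is the union of the nontrivial fibers. The \emph{length} $l(R)$ of a $K_X$-negative extremal ray $R$ is the least anticanonical degree of a rational curve in $R$.

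The symbol $\Q^r$ denotes a smooth quadric of dimension $r$. Projective bundles $p\colon\pr_Y(\sE)\to Y$ parametrize quotients, so a quotient bundle $\sF$ of $\sE$ gives a subvariety $\pr_Y(\sF)$. A direct summand is regarded as a quotient by means of the projection. When $Y$ is a projective space or a quadric, $\sO_Y(1)$ is the hyperplane bundle. As in \cite{Fuj}, we put
\[
\sO(a;b):=p^*\sO_Y(a)\otimes\sO_\pr(b),\qquad
\pr[Y;a_0,\dots,a_t]:=\pr_Y\Bigl(\bigoplus_i\sO_Y(a_i)\Bigr),
\]
and we abbreviate a string of $k$ zeros to $0^k$.

\section{Preliminaries}\label{prelim}

\subsection{Log Fano manifolds}

\begin{definition}
A \emph{log Fano manifold} $(X,D)$ consists of a smooth projective variety $X$ and a reduced simple normal crossing divisor $D$ for which $-(K_X+D)$ is ample. Its \emph{log Fano index} is the largest integer dividing $-(K_X+D)$ in $\Pic(X)$. Its \emph{log Fano pseudoindex} is the least degree of $-(K_X+D)$ on a rational curve.
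\end{definition}

The pseudoindex is a multiple of the index. The next statement is the cone theorem for the klt pair $(X,(1-\varepsilon)D)$ with $0<\varepsilon\ll 1$.

\begin{thm}[{\cite[Theorem 3.7]{KM}}]\label{cone}
For a log Fano manifold $(X,D)$, the cone $\overline{\NE}(X)$ is generated by finitely many rational curves. Every extremal ray $R$ has a contraction $\pi\colon X\to Y$, and every invertible sheaf of degree zero on $R$ is the pullback of one on $Y$.
\end{thm}

In particular, a nonzero effective divisor is positive on some extremal ray. If $\pi$ is birational and $\Exc(\pi)$ contains a prime divisor $E$, then $(E\cdot R)<0$ by the negativity lemma \cite[Lemma 3.39]{KM}, and hence $\Exc(\pi)=E$.

\begin{thm}[Wi\'sniewski \cite{Wis90,Wis91a}]\label{wislist}
Let $r\geq 2$, and let $S$ be a Fano manifold with $\rho(S)\geq 2$ and $\dim S\leq 2r-1$ such that $-K_S$ is divisible by $r$. Then $S$ is isomorphic to one of
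\[
\pr^{r-1}\times\pr^{r-1},\qquad \pr^{r-1}\times\Q^r,\qquad
\pr_{\pr^r}(T_{\pr^r}),\qquad \pr[\pr^r;0^{r-1},1].
\]
\end{thm}

\subsection{Lifting of sections}

\begin{lemma}\label{lift}
Let $(X,D)$ be a log Fano manifold, let $S$ be a component of $D$, and put $D_S:=(D-S)|_S$.
\begin{enumerate}
\item\label{lift1}
The pair $(S,D_S)$ is a log Fano manifold with $K_S+D_S\sim(K_X+D)|_S$. If $D_S=0$, then $D=S$.
\item\label{lift2}
Let $f\colon X\to Y$ be a contraction, possibly constant, and let $N$ be a divisor such that $N-(K_X+D)$ is $f$-ample. Then the sequence
\[
0\to f_*\sO_X(N-S)\to f_*\sO_X(N)\to f_*\sO_S(N)\to 0
\]
is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{lift1} The first assertion is adjunction. Kodaira vanishing gives $H^1(X,\sO_X(-D))=0$, so $D$ is connected. This proves the second.

\eqref{lift2} We have
\[
N-S=K_X+(1-\varepsilon)(D-S)+\bigl(N-(K_X+D)+\varepsilon(D-S)\bigr),
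\]
and the last term is $f$-ample for small rational $\varepsilon>0$. Hence $R^1f_*\sO_X(N-S)=0$ by Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM}.
\end{proof}

The following is a form of the hyperplane section principle (cf.\ \cite{Mori}).

\begin{lemma}\label{generate}
Let $V\to U$ be a projective morphism of varieties with $U$ affine, and let $S\subset V$ be a prime Cartier divisor which maps onto $U$. Given Cartier divisors $N_1,\dots,N_t$ on $V$, form the graded $\sO(U)$-algebra
\[
\Gamma_*(V):=\bigoplus_{a\in\Z^t}H^0\bigl(V,\sO_V(a_1N_1+\dots+a_tN_t)\bigr),
\]
and define $\Gamma_*(S)$ likewise from the restricted sheaves. Assume that $S$ is the zero divisor of a homogeneous element $s\in\Gamma_*(V)$. If homogeneous elements $f_1,\dots,f_k\in\Gamma_*(V)$ restrict to generators of $\Gamma_*(S)$, then $f_1,\dots,f_k,s$ generate $\Gamma_*(V)$.
\end{lemma}

\begin{proof}
Let $g$ be a section of $N=\sum a_iN_i$. By assumption, $g$ is a polynomial in the $f_i$ plus $s$ times a section of $N-S$. After $j$ repetitions, $g$ is a polynomial in the $f_i$ and $s$, plus $s^j$ times a section of $N-jS$. The latter section is zero for $j\gg 0$, because $N-jS$ then has negative degree on the generic fiber with respect to a fixed polarization.
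\end{proof}

\subsection{Extremal rays positive on the boundary}

\begin{thm}[Ionescu--Wi\'sniewski inequality {\cite[Theorem 1.1]{Wis91b}}]\label{ineq}
Let $\pi$ be the contraction of a $K_X$-negative extremal ray $R$ of a smooth projective variety $X$. Every nontrivial fiber $F$ of $\pi$ satisfies
\[
\dim F\geq l(R)-1+\bigl(\dim X-\dim\Exc(\pi)\bigr).
\]
\end{thm}

The next lemma is the part of Fujita's argument which we retain (cf.\ \cite[Lemmas 2.30 and 2.31]{Fuj}).

\begin{lemma}\label{ray}
Let $(X,D)$ be a log Fano manifold with $\rho(X)\geq 2$ and log Fano pseudoindex $\iota\geq 2$. Let $\pi\colon X\to Y$ be the contraction of an extremal ray $R$ with $(D\cdot R)>0$, and let $S$ be a component of $D$ with $(S\cdot R)>0$.
\begin{enumerate}
\item\label{ray1}
We have $l(R)\geq\iota+1$, and $\dim(F\cap S)\geq\dim F-1\geq 1$ for every nontrivial fiber $F$.
\item\label{ray2}
The morphism $\pi|_S\colon S\to\pi(S)$ is a nontrivial contraction. In particular, $\rho(S)\geq 2$.
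\item\label{ray3}
The contraction $\pi$ is of fiber type if and only if $\pi|_S$ is, and then $\pi(S)=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Writing $-K_X=-(K_X+D)+D$, we see that $R$ is $K_X$-negative of length at least $\iota+1$. Since $S$ is $\pi$-ample, \eqref{ray1} follows from Theorem \ref{ineq}. Lemma \ref{lift} \eqref{lift2} with $N=0$ shows that $\pi|_S$ is a contraction, and it contracts a curve by \eqref{ray1}.

If $\pi$ is of fiber type, then \eqref{ray1} applies to every fiber, so $\pi|_S$ is of fiber type with image $Y$. If $\pi$ is birational, then $S\not\subset\Exc(\pi)$ since $(S\cdot R)>0$. This proves \eqref{ray3}. Finally, if $\pi(S)$ were a point, then $Y$ would be a point by \eqref{ray3}, contrary to $\rho(X)\geq 2$.
\end{proof}

\subsection{Extensions of bundles}

Let $Y$ be a projective space or a smooth quadric of dimension at least two; we also allow $Y=\pr^1$. Consider an exact sequence of vector bundles
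\begin{equation}\label{ext}
0\to\sM\to\sE\to\sF\to 0,\qquad \rank\sM=1,\quad\rank\sF\geq 2.
\end{equation}
Then $\pr_Y(\sF)\subset\pr_Y(\sE)$ is the zero divisor of $p^*\sM\to\sO_\pr(1)$. The restriction $\Pic(\pr_Y(\sE))\to\Pic(\pr_Y(\sF))$ is bijective, and
\begin{equation}\label{canonical}
\sO\bigl(-K_{\pr_Y(\sE)}-\pr_Y(\sF)\bigr)\simeq
\sO_\pr(\rank\sF)\otimes p^*(\omega_Y\otimes\det\sF)^\vee.
\end{equation}

\begin{lemma}\label{split}
If $\sF$ is trivial and $\sE(1)$ is ample, then $\sM$ is nef and \eqref{ext} splits.
\end{lemma}

\begin{proof}
On a line in $Y$, the bundle $\sE$ is a sum of invertible sheaves of nonnegative degree. Hence $\sM\simeq\det\sE$ has nonnegative degree on every line. Lines generate $\overline{\NE}(Y)$, so $\sM$ is nef. As $Y$ is Fano, Kodaira vanishing gives $H^1(Y,\sM)=0$, and the sequence splits.
\end{proof}

\section{Examples}\label{examples}

Fix $r\geq 2$. The pairs below are those of \cite[Section 3]{Fuj}, grouped according to the way they appear in our proof.

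\subsection{Pairs of dimension $2r-1$}

\begin{example}\label{exodd}
$X=\pr[\pr^{r-1};0^r,m]$ and $D=\pr[\pr^{r-1};0^r]$, where $m\geq 0$.
\end{example}

\subsection{Pairs of dimension $2r$}

\begin{example}\label{exsplit}
$X=\pr_Y(\sF\oplus\sM)$ and $D=\pr_Y(\sF)$, where $\sM$ is a nef invertible sheaf and $(Y,\sF)$ is one of
\[
(\Q^r,\sO^{\oplus r}),\qquad(\pr^r,T_{\pr^r}(-1)),\qquad
(\pr^r,\sO^{\oplus r-1}\oplus\sO(1)).
\]
\end{example}

\begin{example}\label{exvert}
$X=\pr[\pr^r;0^r,m]$ and $D=\pr[\pr^r;0^r]+p^*H$, where $m\geq 0$ and $H\subset\pr^r$ is a hyperplane.
\end{example}

\begin{example}\label{exhor}
$X=\pr[\pr^{r-1};0^r,m_1,m_2]$ with $m_1,m_2\geq 0$, and
\[
D=\pr[\pr^{r-1};0^r,m_1]+\pr[\pr^{r-1};0^r,m_2].
\]
\end{example}

\begin{example}\label{exdouble}
Let $X'=\pr[\pr^{r-1};0^{r+1},m]$ and $D'=\pr[\pr^{r-1};0^{r+1}]$, where $m\geq 0$. Take $\Sigma\in|\sO(0;2)|$ such that $\Sigma$ and $\Sigma|_{D'}$ are smooth. A general member will do, since the system is free. Let $\tau\colon X\to X'$ be the double cover branched along $\Sigma$, and let $D=\tau^*D'\simeq\pr^{r-1}\times\Q^r$.
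\end{example}

\begin{example}\label{exthree}
There are three further pairs:
\begin{itemize}
\item[(a)] $X=\pr^{r-1}\times\pr^{r+1}$ and $D=\pr^{r-1}\times\Q^r$;
\item[(b)] $X=\pr^r\times\pr^r$ and $D=\pr_{\pr^r}(T_{\pr^r})$, a smooth divisor of bidegree $(1,1)$;
\item[(c)] $X=\pr[\pr^{r+1};0^{r-1},1]$ and $D\in|\sO(1;0)|$. Equivalently, $X=\Bl_{\pr^{r-2}}\pr^{2r}$ and $D$ is the strict transform of a hyperplane through the linear center.
\end{itemize}
\end{example}

\begin{lemma}\label{exist}
Each of these pairs is a log Fano manifold with $\rho(X)\geq 2$, whose log Fano index and pseudoindex are both equal to $r$.
\end{lemma}

\begin{proof}
Clearly $D$ has simple normal crossings and $\rho(X)\geq 2$. Outside Example \ref{exdouble}, $X$ is the projectivization of a globally generated bundle, so $L:=\sO(1;1)$ is ample. We have $-(K_X+D)\sim rL$ by \eqref{canonical}, or directly by the canonical bundle formula in Example \ref{exthree}. In Example \ref{exdouble}, the same holds for $L:=\tau^*\sO(1;1)$ by \eqref{canonical} and the Hurwitz formula. In every case $L$ has degree one on a line in a fiber.
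\end{proof}

Table \ref{dict} shows that Examples \ref{exsplit}--\ref{exthree} make up exactly the eleven entries of \cite[Table 1]{Fuj}.

\begin{table}[ht]
\caption{Comparison with Fujita's list}\label{dict}
\begin{tabular}{|c|l|}\hline
No.\ in \cite{Fuj} & Example in this article\\ \hline
1 & \ref{exthree} (c)\\
2 & \ref{exthree} (a), and \ref{exhor} with $m_1=m_2=0$\\
3 & \ref{exhor} with $(m_1,m_2)\neq(0,0)$\\
4 & \ref{exdouble}\\
5, 6 & \ref{exsplit} with $Y=\Q^r$, for $r\geq 3$ and $r=2$ respectively\\
7 & \ref{exsplit} with $\sF=T_{\pr^r}(-1)$\\
8 & \ref{exthree} (b), and \ref{exvert} with $m=0$\\
9 & \ref{exsplit} with the third $\sF$ and $\sM=\sO$, and \ref{exvert} with $m=1$\\
10 & \ref{exsplit} with the third $\sF$ and $\sM$ ample\\
11 & \ref{exvert} with $m\geq 2$\\ \hline
\end{tabular}
\end{table}

\section{Theorems}\label{theorems}

We state the Main Theorem for all dimensions up to $2r$, since one induction handles them together.

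\begin{thm}[Main Theorem; {\cite[Theorems 4.3 and 4.5]{Fuj}}]\label{main}
Let $r\geq 2$, and let $(X,D)$ be a log Fano manifold of dimension $n\leq 2r$ with $D\neq 0$ and $\rho(X)\geq 2$. Assume that $-(K_X+D)\sim rL$ for a divisor $L$. Then either $n=2r-1$ and $(X,D)$ is as in Example \ref{exodd}, or $n=2r$ and $(X,D)$ is as in one of Examples \ref{exsplit}--\ref{exthree}. Conversely, all these pairs satisfy the hypotheses and have log Fano index $r$.
\end{thm}

The proof is given in Section \ref{proofsec} and does not use the rest of this section. We now deduce the version for the pseudoindex.

\begin{thm}[{\cite[Theorem 4.3]{Fuj}}]\label{pseudo}
Let $(X,D)$ be a log Fano manifold of dimension $n$ with $D\neq 0$ and $\rho(X)\geq 2$. If its log Fano pseudoindex $\iota$ exceeds $n/2$, then $n=2\iota-1$ and $(X,D)$ is as in Example \ref{exodd} with $r=\iota$.
\end{thm}

\begin{proof}
Like Fujita, we use the following result (\cite{Wis90} and \cite[Corollary 4.3]{Occ}): a Fano manifold of Picard number at least two, pseudoindex at least $\iota$ and dimension at most $2\iota-2$ is $\pr^{\iota-1}\times\pr^{\iota-1}$.

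We argue by induction on $n$. Since $n\geq 2$, we have $\iota\geq 2$. Take $R$, $\pi$ and $S$ as in Lemma \ref{ray}. The pair $(S,D_S)$ has $\rho(S)\geq 2$, pseudoindex at least $\iota$ and dimension at most $2\iota-2$. So $D_S=0$ by induction, and $D=S\simeq\pr^{\iota-1}\times\pr^{\iota-1}$. By Lemma \ref{ray}, $\pi|_S$ is a projection onto $Y=\pr^{\iota-1}$.

A general fiber of $\pi$ has dimension $\iota$, so $l(R)=\iota+1$ by Theorem \ref{ineq}. A rational curve realizing the length has degree $1$ on $S$ and degree $\iota$ on $-(K_X+S)$. Hence $-(K_X+S)-\iota S$ is the pullback of some $\sO_Y(a)$. Restriction to $S$ shows that $\iota$ divides $a$. Thus $\iota$ divides $-(K_X+D)$, and Theorem \ref{main} applies.
\end{proof}

\section{Proof of Main Theorem \ref{main}}\label{proofsec}

The converse is Lemma \ref{exist}. For the classification we fix $r$ and use induction on $n$. Let $R$ be any extremal ray with $(D\cdot R)>0$, and take $\pi\colon X\to Y$ and $S$ as in Lemma \ref{ray}. Then $\rho(S)\geq 2$, $\dim S\leq 2r-1$ and $-(K_S+D_S)\sim rL|_S$. If $D_S=0$, then $D=S$ is one of the manifolds in Theorem \ref{wislist}. Otherwise $(S,D_S)$ is as in Example \ref{exodd} by induction; we call its parameter $m_1$.

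Each of these manifolds has Picard number two and exactly two nontrivial contractions, except $\pr^1\times\Q^2=(\pr^1)^3$, whose contractions are projections. So if $\pi$ is of fiber type, then $\pi|_S\colon S\to Y$ is the projection in one of the following cases.
\begin{enumerate}
\item\label{c1}
$S=\pr_Y(\sO^{\oplus r})$, where $Y=\pr^{r-1}$ or $\Q^r$, and $D_S=0$.
\item\label{c2}
$S=\pr_Y(\sO^{\oplus r})$, where $Y=\pr^r$, and $D_S\in|\sO(1;0)|$.
\item\label{c3}
$S=\pr_Y(\sO^{\oplus r}\oplus\sO(m_1))$, where $Y=\pr^{r-1}$, and $D_S=\pr_Y(\sO^{\oplus r})$.
\item\label{c4}
$S=\pr_Y(\sO^{\oplus r-1}\oplus\sO(1))$ or $\pr_Y(T_Y(-1))$, where $Y=\pr^r$, and $D_S=0$.
\item\label{c5}
$S=Y\times\Q^r\subset\pr_Y(\sO^{\oplus r+2})$, where $Y=\pr^{r-1}$, and $D_S=0$.
\end{enumerate}
If $\pi$ is birational, there are two possibilities. Either $\pi|_S$ contracts $D_S$ and its nontrivial fibers have dimension $r-1$, or $D=S$ and $\pi|_S$ is the blowing up
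\begin{equation}\label{blowup}
S=\pr[\pr^r;0^{r-1},1]\to\pr^{2r-1}
\end{equation}
of a linear subspace $\pr^{r-2}$, whose nontrivial fibers have dimension $r$.

Since $\Pic(S)$ has no torsion, adjunction gives $\sO_S(L)\simeq\sO(1;1)$ in cases \eqref{c1}--\eqref{c5} and for the scroll in \eqref{blowup}.

\subsection{Fiber type case}

Assume that $R$ can be chosen so that $\pi$ is of fiber type. Let $B$ be a divisor with $\sO_X(B)\simeq\sO_X(L)\otimes\pi^*\sO_Y(-1)$. It is $\pi$-ample and restricts to $\sO(0;1)$ on $S$. Let $C$ be a line in a fiber of $\pi|_S$, and put $d:=(S\cdot C)\geq 1$. As $(B\cdot C)=1$, Theorem \ref{cone} gives an invertible sheaf $\sM$ on $Y$ with
\[
\sO_X(dB-S)\simeq\pi^*\sM.
\]
The sheaf $\sG:=\pi_*\sO_S(B)$ is the vector bundle displayed in the relevant case \eqref{c1}--\eqref{c5}. By Lemma \ref{lift} we have an exact sequence
\begin{equation}\label{push}
0\to\pi_*\sO_X(B-S)\to\pi_*\sO_X(B)\to\sG\to 0.
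\end{equation}

\begin{claim}
If $d\geq 2$, then $(X,D)$ is the pair in Example \ref{exthree} {\rm(a)}.
\end{claim}

\begin{proof}
We first show that $B$ is $\pi$-free. Let $U\subset Y$ be an affine open set on which $\sM$ is trivial, and put $V:=\pi^{-1}(U)$. Form the algebras of Lemma \ref{generate} with the single divisor $B$. The equation $s$ of $S\cap V$ has degree $d$. The algebra $\Gamma_*(S\cap V)$ is generated in degree one, and its generators lift by \eqref{push}. Hence $\Gamma_*(V)$ is generated by $s$ and elements of degree one. If $d$ does not divide $k$, every monomial of degree $k$ has a factor of degree one, so every base point of $B|_V$ is a base point of $kB|_V$. But $kB|_V$ is free for all $k\gg 0$. Thus $B$ is $\pi$-free.

Since $B-S$ is negative on $R$, the first term of \eqref{push} is zero. So $B$ defines a finite $Y$-morphism $\tau\colon X\to\pr_Y(\sG)$ which extends the inclusion of $S$. In particular $\dim\pr_Y(\sG)>\dim S$, so we are in case \eqref{c5} and $\tau$ is surjective. On a general fiber $F$ of $\pi$ we find
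\[
2=(B^r\cdot S\cdot F)=d\,(B^{r+1}\cdot F)=d\deg\tau.
\]
Therefore $\tau$ has degree one. It is an isomorphism onto $\pr^{r-1}\times\pr^{r+1}$, as this variety is normal.
\end{proof}

From now on let $d=1$, so that the first term of \eqref{push} is $\sM$. In cases \eqref{c1}--\eqref{c4}, put $\sF:=\sG$. In case \eqref{c5}, let $\sF=\sO^{\oplus r+1}\subset\sG$ be spanned by $r+1$ linear forms without common zero on $\Q^r$. In this way we obtain a finite surjection
\[
\sigma\colon S\to\pr_Y(\sF),
\]
of degree two in case \eqref{c5} and of degree one otherwise. Let $\sE\subset\pi_*\sO_X(B)$ be the preimage of $\sF$. Then \eqref{push} gives an extension $0\to\sM\to\sE\to\sF\to 0$ as in \eqref{ext}.

\begin{claim}
The morphism $\sigma$ extends to a finite surjection $\tau\colon X\to\pr_Y(\sE)$ of the same degree, with $\tau^*\pr_Y(\sF)=S$. Moreover, $\sE(1)$ is ample.
\end{claim}

\begin{proof}
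The map $\pi^*\sE\to\sO_X(B)$ is surjective along $S$ by the choice of $\sF$. It is surjective away from $S$ because its restriction to $\pi^*\sM$ has zero divisor $S$. Hence it defines a $Y$-morphism $\tau$ extending $\sigma$, with
\[
\tau^*\pr_Y(\sF)=S,\qquad\tau^*\sO(1;1)\simeq\sO_X(L).
\]
As $L$ is ample, $\tau$ is finite. It is surjective because $\dim\pr_Y(\sE)=\dim S+1$. The first equality now gives $\deg\tau=\deg\sigma$ by the projection formula. The second shows that $\sO(1;1)$ is ample, since ampleness descends along finite surjections.
\end{proof}

It remains to read off the pairs. In cases \eqref{c1}--\eqref{c4}, $\tau$ is an isomorphism, so $(X,S)=(\pr_Y(\sE),\pr_Y(\sF))$. The class of $D-S$ is then determined by its restriction $D_S$.

\smallskip
\noindent\textbf{Cases \eqref{c1} and \eqref{c2}.}
By Lemma \ref{split}, $\sE=\sO^{\oplus r}\oplus\sM$ with $\sM$ nef. In case \eqref{c1} we obtain Example \ref{exodd} or Example \ref{exsplit}. In case \eqref{c2} we have $D-S\in|\sO(1;0)|$, and we obtain Example \ref{exvert}.

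\smallskip
\noindent\textbf{Case \eqref{c3}.}
Here $D-S\in|\sO(-m_1;1)|$, so its equation is a map $j\colon\sO(m_1)\to\sE$. The composite $\sO(m_1)\to\sF$ is an equation of $D_S$. Up to a nonzero scalar it is therefore the inclusion of the last summand. Hence $\sE=\sE_0\oplus j(\sO(m_1))$, where $\sE_0$ is the preimage of $\sO^{\oplus r}\subset\sF$. The summand $\sE_0(1)$ is ample, so Lemma \ref{split} gives $\sE_0=\sO^{\oplus r}\oplus\sM$ with $\sM=\sO(m_2)$, $m_2\geq 0$. The two components of $D$ are $\pr_Y(\sE/\sM)$ and $\pr_Y(\sE/j(\sO(m_1)))$. We obtain Example \ref{exhor}.

\smallskip
\noindent\textbf{Case \eqref{c4}.}
Write $\sM=\sO(m)$. If the extension splits, then $\sM(1)$ is ample, so $m\geq 0$ and we obtain Example \ref{exsplit}. By Bott's formula, $\Ext^1(\sF,\sM)=H^1(\pr^r,\sF^\vee(m))$ vanishes unless $\sF=T_{\pr^r}(-1)$ and $m=-1$. In that case it is spanned by the Euler sequence. So a nonsplit extension has $\sE\simeq\sO^{\oplus r+1}$ and gives Example \ref{exthree} (b).

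\smallskip
\noindent\textbf{Case \eqref{c5}.}
By Lemma \ref{split}, $\sE=\sO^{\oplus r+1}\oplus\sO(m)$ with $m\geq 0$. Being finite of degree two between smooth varieties, $\tau$ is a double cover with a smooth branch divisor $\Sigma$. The restriction of $\Sigma$ to $\pr_Y(\sF)=\pr^{r-1}\times\pr^r$ is the branch divisor of $\sigma$, which is smooth of bidegree $(0,2)$. Hence $\Sigma\in|\sO(0;2)|$, and we obtain Example \ref{exdouble}.

\subsection{Birational type case}

Assume now that every extremal ray positive on $D$ has a birational contraction. For a nontrivial fiber $F$ of $\pi$, Theorem \ref{ineq} and Lemma \ref{ray} give
\[
\dim(F\cap S)\geq\dim F-1\geq l(R)-2+\bigl(n-\dim\Exc(\pi)\bigr)\geq r.
\]
Hence $D=S$ and $\pi|_S$ is the blowing up \eqref{blowup}. In particular $n=2r$, and equality holds throughout. Thus $l(R)=r+1$, and $E:=\Exc(\pi)$ is a prime divisor.

Every nontrivial fiber of $\pi$ meets $S$ in a nontrivial fiber of $\pi|_S$. So $\pi(E)=\pr^{r-2}$, and $E|_S$ is a positive multiple of the exceptional divisor of \eqref{blowup}, whose class is $\sO(-1;1)$. Let $C$ be a line in a nontrivial fiber of \eqref{blowup}; the degree of $\sO(a;b)$ on $C$ is $a$. Since $(L\cdot C)=1$, the curve $C$ realizes the length of $R$, and therefore $(S\cdot C)=l(R)-r=1$. We can thus write
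\[
\sO_S(E)\simeq\sO(-k;k),\qquad\sO_S(S)\simeq\sO(1;v)
\]
with integers $k\geq 1$ and $v$.

\begin{claim}
We have $v=0$.
\end{claim}

\begin{proof}
The effective divisor $G:=E+kS$ restricts to $\sO(0;k(v+1))$ on $S$, so $(G\cdot R)=0$. Choose an extremal ray $R'$ with $(G\cdot R')>0$. Then $R'\neq R$.

Suppose that $R'$ contains no curve of $S$. Then $(S\cdot R')\geq 0$, and Lemma \ref{ray} \eqref{ray1} excludes $(S\cdot R')>0$. So $(S\cdot R')=0$, and all curves in $R'$ are disjoint from $S$. It follows that the contraction of $R'$ is birational, that $R'$ is $K_X$-negative with $l(R')\geq r$, and that $(E\cdot R')>0$. By Theorem \ref{ineq}, a nontrivial fiber $F'$ of this contraction satisfies
\[
\dim(F'\cap E)\geq\dim F'-1\geq r-1>\dim\pi(E).
\]
Hence $\pi$ contracts a curve in $F'$, contrary to $R'\neq R$.

Thus $R'$ contains a curve $C'\subset S$. Since $(G\cdot C')>0$ and $\sO(0;1)$ is nef, we get $v\geq 0$. If $v>0$, then $\sO_S(S)$ is ample, so $(D\cdot R')>0$. By our assumption and Lemma \ref{ray}, the contraction of $R'$ then restricts to a nontrivial birational contraction of $S$. This can only be \eqref{blowup}, which again contradicts $R'\neq R$.
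\end{proof}

Put $B:=L-S$. The divisors $S$ and $B$ restrict on $S$ to the nef sheaves $\sO(1;0)$ and $\sO(0;1)$. It follows at once that $S$ is nef. The divisor $B$ is nef too: an extremal ray positive on $S$ contains a curve of $S$ by Lemma \ref{ray}, and on every other extremal ray $B$ has the same degree as $L$. Consequently
\[
aS+bB-(K_X+D)\sim L+(a+r-1)S+(b+r-1)B
\]
is ample for $a,b\geq -1$. By Lemma \ref{lift}, all sections of $\sO(a;b)$ on $S$ with $a,b\geq -1$ lift to sections of $aS+bB$ on $X$.

We apply Lemma \ref{generate} with $U$ a point and $(N_1,N_2)=(S,B)$. The algebra $\Gamma_*(S)$ is the total coordinate ring of the scroll $S$, namely
\begin{gather*}
\Bbbk[x_0,\dots,x_r,y_1,\dots,y_{r-1},z],\\
\deg x_i=(1,0),\qquad\deg y_j=(0,1),\qquad\deg z=(-1,1).
\end{gather*}
All these variables lift to $X$, and the equation $s$ of $S$ has degree $(1,0)$. So there is a graded surjection
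\[
\Bbbk[x_0,\dots,x_{r+1},y_1,\dots,y_{r-1},z]\to\Gamma_*(X),\qquad x_{r+1}\mapsto s.
\]
Its source is the total coordinate ring of $P:=\pr[\pr^{r+1};0^{r-1},1]$. The parts of degree $(i,i)$, $i\geq 0$, form the section rings of the ample sheaves $\sO(1;1)$ on $P$ and $\sO_X(L)$ on $X$. Taking $\Proj$, we obtain a closed embedding $X\hookrightarrow P$ under which $S$ is cut out by $x_{r+1}$. Both varieties have dimension $2r$, so $X=P$, and $(X,D)$ is the pair in Example \ref{exthree} (c). This proves Theorem \ref{main}.\qed

\begin{thebibliography}{Wis91b}

\bibitem[ABW]{ABW}
M.~Andreatta, E.~Ballico and J.~A.~Wi\'sniewski, \emph{Two theorems on elementary contractions}, Math. Ann. \textbf{297} (1993), 191--198.

\bibitem[AW]{AW}
M.~Andreatta and J.~A.~Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. \textbf{72} (1993), 739--755.

\bibitem[AL]{AL}
M.~Artebani and A.~Laface, \emph{Hypersurfaces in Mori dream spaces}, J. Algebra \textbf{371} (2012), 26--37.

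\bibitem[BI]{BI}
M.~C.~Beltrametti and P.~Ionescu, \emph{A view on extending morphisms from ample divisors}, arXiv:0907.2338.

\bibitem[Fj14a]{Fuj}
K.~Fujita, \emph{Simple normal crossing Fano varieties and log Fano manifolds}, Nagoya Math. J. \textbf{214} (2014), 95--123. Numbering and comparisons refer to the version of June 2012, arXiv:1206.1994.

\bibitem[Fj14b]{FujM}
K.~Fujita, \emph{The Mukai conjecture for log Fano manifolds}, Cent. Eur. J. Math. \textbf{12} (2014), 14--27.

\bibitem[Ft87]{Ft87}
T.~Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic Geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 167--178.

\bibitem[Ft90]{Ft90}
T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. \textbf{155}, Cambridge Univ. Press, 1990.

\bibitem[KMM]{KMM}
Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic Geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

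\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Li]{Li}
D.~Li, \emph{On Fujita's advanced generalized Mukai conjecture}, arXiv:2611.05452.

\bibitem[Mae]{Maeda}
H.~Maeda, \emph{Classification of logarithmic Fano threefolds}, Compositio Math. \textbf{57} (1986), 81--125.

\bibitem[Mor]{Mori}
S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

\bibitem[Occ]{Occ}
G.~Occhetta, \emph{A characterization of products of projective spaces}, Canad. Math. Bull. \textbf{49} (2006), 270--280.

\bibitem[OAI]{OAI}
OpenAI, \emph{The generalized Mukai conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Wis90]{Wis90}
J.~A.~Wi\'sniewski, \emph{On a conjecture of Mukai}, Manuscripta Math. \textbf{68} (1990), 135--141.

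\bibitem[Wis91a]{Wis91a}
J.~A.~Wi\'sniewski, \emph{On Fano manifolds of large index}, Manuscripta Math. \textbf{70} (1991), 145--152.

\bibitem[Wis91b]{Wis91b}
J.~A.~Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. \textbf{417} (1991), 141--157.

\end{thebibliography}

\end{document}
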